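\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Faster diagonalization of matrices of small treewidth]{Faster diagonalization of symmetric matrices of small treewidth, without a tree decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a symmetric matrix of order $n$ whose underlying graph has treewidth $k$. Given a tree decomposition of width $k$, F\"urer, Hoppen and Trevisan find a diagonal matrix congruent to $M$ in time $O(k^2n)$. Solomonik lowered this to $O(k^{\omega-1+\varepsilon}n)$, where $\omega<2.372$ is the exponent of matrix multiplication. We obtain the latter bound deterministically, over every field, when no decomposition is given, and we show that $\Omega(k^{\omega-1}n)$ steps are necessary over the reals. For matrices with $O(n)$ nonzero entries we go below this bound: in characteristic other than two, a randomized algorithm lowers the exponent of $k$ from $1.372$ to $1.293$.
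\end{abstract}

\maketitle

\section{Introduction}

Two symmetric matrices $M$ and $D$ over a field $\F$ are \emph{congruent} if $D=PMP^T$ for a nonsingular matrix $P$. To \emph{diagonalize} $M$ is to find a diagonal matrix congruent to it. Such a matrix reveals the rank of $M$, its inertia if $\F\subseteq\mathbb{R}$, and its determinant if $\det P=\pm1$. The \emph{underlying graph} of a symmetric matrix $M=(m_{ij})$ of order $n$ has vertices $1,\dots,n$ and an edge $ij$ for each nonzero off-diagonal entry $m_{ij}$. We study the cost of diagonalization in terms of $n$ and the treewidth $k$ of this graph. Matrices are given as lists of nonzero entries. Field operations and operations on words of $O(\log n)$ bits have unit cost. We write $\omega$ for the exponent of matrix multiplication over $\F$, so that $2\le\omega<2.372$~\cite{ADV}.

Fomin et al.~\cite{FLS} performed Gaussian elimination in time $O(k^3n)$ on matrices that come with a tree decomposition of width $k$. F\"urer, Hoppen and Trevisan~\cite[Theorem~1]{FHT} diagonalized symmetric matrices in time $O(k|\mathcal T|+k^2n)$, where $|\mathcal T|$ is the number of nodes of the given decomposition. They later obtained a quadratic dependence on $k$ for Gaussian elimination as well~\cite{FHT2}. The best bound we know is due to Solomonik~\cite{Sol}, whose implicit $LDL^T$ factorization takes time $O(k^{\omega-1+\varepsilon}n)$.

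These results have two limitations. First, they start from a tree decomposition, and finding one may cost more than the elimination. Width $2k+1$ can be reached in time $2^{O(k)}n$~\cite{Kor}, and width $O(k^2)$ in time $O(k^7n\log n)$~\cite{FLS}. For graphs with $m$ edges, width $k\log^{O(1)}n$ can be reached in time $m^{1+o(1)}$~\cite{BGS}, and width $2^{O(k)}$ in time $O(n+m)$~\cite{KLS}. These methods preserve the bound $O(k^{\omega-1+\varepsilon}n)$ when $k$ is bounded or at least a fixed power of $n$, but not throughout the range in between.

Second, the bounds do not improve when $M$ has far fewer than $kn$ nonzero entries, as happens for graphs of bounded degree. Iterative methods~\cite{Wie,EK} do exploit sparsity, but they take time at least quadratic in $n$. Our main result addresses both points.

\begin{theorem}\label{main}
Fix $\varepsilon>0$. Let $M$ be a symmetric matrix of order $n$ over $\F$ whose underlying graph has treewidth at most $k$, where $k\ge1$. The following can be done given only $M$.
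\begin{itemize}
\item[(a)] A deterministic algorithm finds a matrix $D=PMP^T$ with $\det P=\pm1$ in time $O(k^{\omega-1+\varepsilon}n)$. The matrix $D$ is diagonal whenever $M$ is congruent to a diagonal matrix.
\item[(b)] Suppose that $M$ has at most $dn$ nonzero entries, where $d\ge1$, that $\operatorname{char}\F\ne2$, and that we can sample from a set $\Sigma$ of $n^5$ nonzero elements of $\F$. A randomized algorithm diagonalizes $M$, with error probability $O(1/n)$, in time
\[
O\Big(k^{1+\varepsilon}\,\big(d\,k^{\omega-1}\big)^{\frac{\omega-2}{2\omega-3}}\;n\Big).
\]
For $d=O(1)$ this is $O(k^{1.293}\,n)$.
\end{itemize}
\end{theorem}

The only matrices not congruent to a diagonal matrix are the nonzero ones with zero diagonal in characteristic two. For these, $D$ has diagonal blocks of order at most two.

If $\omega>2$, part (b) improves on~\cite{Sol} by a power of $k$ whenever $d\le k^{\omega-2-\Omega(1)}$, even if a decomposition is supplied. For bounded $d$, the exponent drops by $(\omega-2)^2/(2\omega-3)$. Without a sparsity assumption, the exponent in (a) is best possible.

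\begin{theorem}\label{lower}
Let $\F=\mathbb R$ and $7\le k<n$. Every algebraic computation tree that diagonalizes the symmetric matrices of order $n$ and treewidth at most $k$ needs $\Omega(k^{\omega-1}n)$ steps in the worst case. This holds even for a family of matrices that share one fixed tree decomposition.
\end{theorem}

We do not know whether the exponent in (b) is optimal. In particular, we do not reach time $O(kdn)$.

Two ideas lead to Theorem~\ref{main}. The first is that we need not approximate the treewidth, because a few very large bags are harmless. Decompositions with few large bags can be found by repeated contraction, in less time than the algebra takes. The second is to use leaves with polynomially more than $k$ vertices, and to eliminate each of them by the block Krylov method of Eberly et al.~\cite{EGG}. Dense operations on matrices of order about $k$ are then needed much less often.

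In spectral graph theory one applies such results to $M-cI$. By Sylvester's law of inertia, this counts the eigenvalues of a real symmetric matrix in any interval. For a weighted graph of bounded average degree and treewidth $k$, the count now takes time $O(k^{1.293}n)$. Both parts of Theorem~\ref{main} also give the rank of a rectangular matrix $A$, through $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$.

Section~\ref{sec:td} introduces our decompositions, which are constructed in the appendix. Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:ex} gives an example. Sections~\ref{sec:cor} and~\ref{sec:time} prove Theorem~\ref{main}, and Section~\ref{sec:low} proves Theorem~\ref{lower}.

\section{Tree decompositions}\label{sec:td}

Let $G=(V,E)$ have treewidth at most $k$. We use three standard facts. Every minor of $G$ has treewidth at most $k$. The edges of $G$ can be oriented with all out-degrees at most $k$, so $|E|\le k|V|$. For every $T\subseteq V$ there is a partition $(L,Y,R)$ of $V$ with $|Y|\le k+1$, with no edge between $L$ and $R$, and with $|L\cap T|,|R\cap T|\le\frac23|T|$.

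For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$. A \emph{dissection} of $G$ is a rooted tree whose nodes $t$ carry disjoint, possibly empty sets $X_t$ with union $V$, such that the two ends of every edge lie in nodes on a common path from the root to a leaf. Every node counts as its own ancestor and descendant. Let $U_t$ be the union of the sets at the descendants of $t$, let $c_t$ be the number of children of $t$, and put
\[
S_t=\partial U_t,\qquad B_t=X_t\cup S_t,\qquad \sigma_t=1+|B_t|+c_t .
\]
We call $S_t$ the \emph{boundary} and $B_t$ the \emph{bag} of $t$. The vertices of $S_t$ lie at proper ancestors of $t$, and $S_c\subseteq B_t$ for every child $c$ of $t$. The bags form a tree decomposition of $G$. Some leaves will be marked \emph{open}, and all other nodes are \emph{closed}.

\begin{lemma}\label{dec}
Fix $0<\delta\le1/4$. Suppose we are given integers $k\ge1$ and $1\le\ell\le k^2$, and a connected graph with $n$ vertices, $m$ edges and treewidth at most $k$. In deterministic time $O(k^\delta(n+m))$ we can find a dissection whose closed nodes are classified as ordinary or exceptional, such that, for some $w$ with $k\le w=O(k^{1+\delta})$:
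\begin{itemize}
\item[(a)] there are $O(1+n/\ell)$ open leaves, each with $|X_t|\le3\ell$ and $|S_t|\le w$;
\item[(b)] there are $O(1+n/\ell)$ ordinary nodes, each with $|B_t|\le w$ and $c_t\le3$;
\item[(c)] the sum of $\sigma_t^6$ over the exceptional nodes is $O(n)$.
\end{itemize}
\end{lemma}

The proof is in the appendix. The exceptional bags need not be bounded in terms of $k$.

\section{The algorithm}\label{sec:alg}

Fix a rational $\theta$ with $\omega<\theta\le3$. The notation $\tilde O$ hides factors polylogarithmic in the orders of the matrices involved. We use the following known results.
\begin{itemize}
\item[(F1)] For a symmetric matrix $A$ of order $h$, one can find in time $O(h^\theta)$ a matrix $Q$ with $\det Q=\pm1$ and $QAQ^T=\Delta\oplus0$. Here $\Delta$ is a nonsingular direct sum of blocks of order one and antidiagonal blocks of order two~\cite{Sol}.
\item[(F2)] For a matrix $F$ with at most $h$ rows and columns, one can find in time $O(h^\theta)$ a matrix $Q$ with $\det Q=\pm1$ such that $QF$ has exactly $\rank F$ nonzero rows~\cite{IMH}.
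\item[(F3)] A Vandermonde matrix of order $h$, or its transpose, can be applied to a vector in time $\tilde O(h)$~\cite{Pan}.
\item[(F4)] A nonsingular block Hankel system with $q\times q$ blocks of order $b$ can be solved for $b$ right-hand sides in time $\tilde O(qb^\theta)$; see~\cite{EGG}, which builds on~\cite{LCC,GJV}.
\end{itemize}

The algorithm computes a dissection and processes it from the leaves to the root. Each node $t$ outputs some diagonal blocks. As in~\cite{FHT}, it also hands its parent a \emph{box}
\[
N_t=\begin{pmatrix}0&C_t\\C_t^T&E_t\end{pmatrix}.
\]
Its rows are labeled by a \emph{buffer} $Y_t\subseteq U_t$ with $|Y_t|\le|S_t|$, followed by $S_t$. We regard a matrix with labeled rows and columns as a matrix of order $n$ by padding it with zeros.

For Theorem~\ref{main}(a) every node calls \texttt{DenseBox}. For (b), the open leaves call \texttt{SparseBox} instead. Both end with the procedure \texttt{Reduce}. The procedures \texttt{Reduce} and \texttt{DenseBox} are a blocked form of the method of~\cite{FHT}, close to that of~\cite{Sol}.

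\medskip\noindent\textbf{Reduce.} The input is a symmetric matrix $\left(\begin{smallmatrix}A&F\\F^T&E\end{smallmatrix}\right)$ whose rows are labeled by a subset of $U_t$ followed by $S_t$.
\begin{enumerate}
\item By (F1), find $Q$ with $QAQ^T=\Delta\oplus0$. Split the rows of $QF$ accordingly into $F_1$ and $F_2$.
\item Use $\Delta$ to annihilate $F_1$ and $F_1^T$. This replaces $E$ by $E_t=E-F_1^T\Delta^{-1}F_1$.
\item Apply (F2) to $F_2$. Let $C_t$ consist of the nonzero rows obtained; there are at most $|S_t|$.
\item Output $\Delta$ and a zero for each zero row in step 3. Return $N_t$.
\end{enumerate}

\medskip\noindent\textbf{DenseBox.} Let $M_t^\circ$ consist of the entries $m_{uv}$ with $u,v\in B_t$ and at least one of $u,v$ in $X_t$. Apply \texttt{Reduce} to $M_t^\circ+\sum_cN_c$, where $c$ ranges over the children of $t$. This matrix is labeled by $B_t\cup\bigcup_cY_c$, so its order is at most $(1+c_t)|B_t|$.

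\medskip\noindent\textbf{Lanczos.} For a symmetric matrix $Z$ of order $qb$ and scalars $\alpha_i,\gamma_i$, define
\begin{equation}\label{kry}
u=(\alpha_1I_b,\dots,\alpha_qI_b)^T,\quad T=\diag(\gamma_1I_b,\dots,\gamma_qI_b)\,Z,\quad K=(u,Tu,\dots,T^{q-1}u).
\end{equation}
Note that $T^TZ=ZT$. The procedure \texttt{Lanczos}$(Z)$ takes $b=1$ and draws the scalars independently from $\Sigma$, in the manner of~\cite{EK}. It works with the form $\langle x,y\rangle=x^TZy$ and starts from $y_1=u$. While $\langle y_j,y_j\rangle\ne0$, it obtains $y_{j+1}$ from $Ty_j$ by subtracting its projections onto $y_j$ and, if $j>1$, onto $y_{j-1}$. It returns the nonzero values $\langle y_j,y_j\rangle$.

\medskip\noindent\textbf{SparseBox.} The input is a leaf $t$ and a block size $b\ge1$. Put $h=|X_t|$, $A=M[X_t,X_t]$ and $F=M[X_t,S_t]$.
\begin{enumerate}
\item Fix distinct $\xi_1,\dots,\xi_h\in\F$, draw $\lambda_1,\dots,\lambda_h$ from $\Sigma$, and let $R_{ij}=\xi_j^{i-1}\lambda_j$. Define, without computing its entries,
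\[
M'=\begin{pmatrix}A'&F'\\F'^T&0\end{pmatrix},\qquad A'=RAR^T,\quad F'=RF.
\]
\item Let $\rho$ be the number of values returned by \texttt{Lanczos}$(A')$. Put $q=\lfloor\rho/b\rfloor$ and let $Z$ be the leading principal submatrix of $A'$ of order $qb$. Output the values returned by \texttt{Lanczos}$(Z)$.
\item Put $h'=\min\{h,\rho+|S_t|\}$. Delete the rows and columns $h'+1,\dots,h$ of $M'$ and output $h-h'$ zeros. Write the remaining matrix as $\left(\begin{smallmatrix}Z&W\\W^T&E\end{smallmatrix}\right)$. The order of $E$ is at most $b+2|S_t|$.
\item Define $K$ by~\eqref{kry}, with block size $b$ and fresh random scalars. The matrix $H=K^TZK$ is block Hankel, with blocks $u^TZT^{i+j}u$ for $0\le i,j<q$. Compute $E-W^TKH^{-1}K^TW$ and apply \texttt{Reduce} to it. If $q=0$, this matrix is $E$.
\end{enumerate}

\section{Example}\label{sec:ex}

Let $M$ be the adjacency matrix of the cycle $1234$, with weight $-1$ on the edge $34$ and weight $1$ on the others. Take a root with set $\{4\}$ and an open leaf with set $\{1,2,3\}$. At the leaf, the choices $\xi=(0,-1,1)$ and $\lambda=(1,1,1)$ give
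\[
M'=\begin{pmatrix}4&-1&3&0\\-1&-2&0&-1\\3&0&2&-1\\0&-1&-1&0\end{pmatrix},
\qquad \rho=2.
\]
With $b=1$, the matrix $Z$ is the leading block of order two, and no row is deleted. For $\alpha=(1,-1)$ and $\gamma=(1,1)$, \texttt{Lanczos}$(Z)$ returns $4$ and $-81$. The same scalars in step 4 give
\[
K=\begin{pmatrix}1&5\\-1&1\end{pmatrix},\qquad H=\begin{pmatrix}4&26\\26&88\end{pmatrix},\qquad
E-W^TKH^{-1}K^TW=\begin{pmatrix}0&-4/3\\-4/3&4/9\end{pmatrix}.
\]
The last matrix is already a box with one buffer row. The root pivots on $4/9$ and is left with $-4$. Thus $M$ is congruent to $\diag(4,-81,4/9,-4)$. This agrees with its eigenvalues, which are $\sqrt2$ and $-\sqrt2$, each twice.

\section{Correctness of the algorithm}\label{sec:cor}

We first show that the random choices succeed. We use the Schwartz--Zippel bound: a nonzero polynomial of degree $g$ vanishes at independent random elements of $\Sigma$ with probability at most $g/|\Sigma|$. The first lemma is a symmetric variant of the preconditioning in~\cite{KS}.

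\begin{lemma}\label{pre}
Let $\operatorname{char}\F\ne2$. In step 1 of \texttt{SparseBox}, the following hold with probability $1-O(h^2/|\Sigma|)$.
\begin{itemize}
\item[(a)] The leading principal minors of $A'$ of orders $1,\dots,\rank A$ are nonzero.
\item[(b)] The first $\rank(A\;F)$ rows of $(A'\;F')$ span its row space.
\end{itemize}
\end{lemma}

\begin{proof}
For a set $I$ of $j$ indices, let $\lambda_I=\prod_{i\in I}\lambda_i$, and let $v_I\ne0$ be the Vandermonde determinant of $(\xi_i)_{i\in I}$. By the Cauchy--Binet formula, the $j$th leading minor of $A'$ is
\[
\sum_{|I|=|J|=j}v_Iv_J\,\lambda_I\lambda_J\det A[I,J].
\]
Symmetric elimination, with pivots of order one and antidiagonal pivots of order two, gives a chain of nonsingular principal submatrices of $A$. Their orders rise from $0$ to $\rank A$ in steps of one or two. Hence, for each $j\le\rank A$, there are $j$-sets $I,J$ with $|I\setminus J|\le1$ and $\det A[I,J]\ne0$. Indeed, if the chain skips $j$, take its set of size $j-1$ and add one index of the next pivot to get $I$, and the other to get $J$.

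The monomial $\lambda_I\lambda_J$ arises only from $(I,J)$ and $(J,I)$. Its coefficient is therefore $v_Iv_J\det A[I,J]$ or twice that. So the minor is a nonzero polynomial of degree $2j$, which gives (a).

For (b), let $J$ index a column basis of $(A\;F)$. The minor of $R(A\;F)$ on its first $|J|$ rows and the columns $J$ is $\sum_Iv_I\lambda_I\det(A\;F)[I,J]$, a nonzero polynomial of degree at most $h$. Finally, $(A'\;F')$ is $R(A\;F)$ multiplied on the right by a nonsingular matrix.
\end{proof}

The next lemma is a version of the block projection theorem of~\cite{EGG}.

\begin{lemma}\label{proj}
If the leading principal minors of $Z$ of orders $b,2b,\dots,qb$ are nonzero, then $\det K$ is a nonzero polynomial in the $\alpha_i$ and $\gamma_i$, of degree at most $q^2b$.
\end{lemma}

\begin{proof}
The degree bound and the case $q=1$ are clear. For $q>1$, let $u',T',K'$ be the matrices~\eqref{kry} for the leading submatrix of order $(q-1)b$. Setting $\gamma_q=0$ gives $T=\left(\begin{smallmatrix}T'&T''\\0&0\end{smallmatrix}\right)$ for some $T''$. Hence, with $y=T'u'+\alpha_qT''$,
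\[
\det K=\pm\alpha_q^b\det(y,T'y,\dots,T'^{\,q-2}y).
\]
At $\alpha_q=0$ the last determinant equals $\det T'\det K'$, which is a nonzero polynomial by induction.
\end{proof}

\begin{lemma}\label{lan}
Let $Z$ be symmetric, of order at most $h$ and rank $\rho$, with nonzero leading principal minors of orders $1,\dots,\rho$. With probability $1-O(h^3/|\Sigma|)$, \texttt{Lanczos}$(Z)$ returns exactly $\rho$ values, and they are the nonzero entries of a diagonal matrix congruent to $Z$.
\end{lemma}

\begin{proof}
For $j\le\rho$, the Gram determinant of $u,Tu,\dots,T^{j-1}u$ is a nonzero polynomial of degree $O(j^2)$. To see this, set $\alpha_i=\gamma_i=0$ for $i>j$ and apply Lemma~\ref{proj} to the leading submatrix of order $j$.

Suppose that none of these determinants vanishes. Since $\langle Ty_j,y_i\rangle=\langle y_j,Ty_i\rangle=0$ for $i<j-1$, the procedure performs Gram--Schmidt orthogonalization of $u,Tu,\dots$. So $y_1,\dots,y_\rho$ are orthogonal and have $\langle y_j,y_j\rangle\ne0$. As $Z$ has rank $\rho$, the form vanishes on their orthogonal complement, which contains $y_{\rho+1}$.
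\end{proof}

Let $M_t$ consist of the entries $m_{uv}$ with at least one of $u,v$ in $U_t$. Call a nonsingular matrix $P$ \emph{$t$-admissible} if its columns outside $U_t$ are those of the identity. Products of such matrices are $t$-admissible. Moreover,
\begin{equation}\label{adm}
PNP^T=N\quad\text{if the rows and columns of $N$ labeled by $U_t$ are zero.}
\end{equation}

\begin{lemma}\label{inv}
For any dissection, the following holds with probability $1-O(n^3/|\Sigma|)$. For every node $t$ there is a $t$-admissible matrix $P_t$ with $P_tM_tP_t^T=\Delta_t\oplus N_t$, where $\Delta_t$ is labeled by $U_t\setminus Y_t$ and consists of the blocks output at the descendants of $t$. If \texttt{SparseBox} is not used, this always holds, and $\det P_t=\pm1$.
\end{lemma}

\begin{proof}
Each step of \texttt{Reduce} is a congruence by a $t$-admissible matrix of determinant $\pm1$. We argue by induction from the leaves.

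Suppose that $t$ calls \texttt{DenseBox}. No edge joins the sets $U_c$ of two different children, so $M_t=M_t^\circ+\sum_cM_c$. By~\eqref{adm}, the congruence by $P_c$ changes only the summand $M_c$. Applying these congruences for all children gives $\bigoplus_c\Delta_c\oplus(M_t^\circ+\sum_cN_c)$, and the last summand is the input of \texttt{Reduce}.

Suppose that $t$ calls \texttt{SparseBox}. Then $M'$ arises from $M_t$ by an admissible congruence. By Lemmas~\ref{pre}--\ref{lan}, with probability $1-O(h^3/|\Sigma|)$ all of the following hold: both parts of Lemma~\ref{pre} are true, $\rho=\rank A$, the matrices $Z$ and $K$ are nonsingular, and step 2 outputs a diagonalization of $Z$.

Since $\rank(A\;F)\le h'$, each row deleted in step 3 is a combination of the first $h'$ rows of $M'$. Subtracting these combinations, in rows and in columns, is an admissible congruence. It annihilates the deleted rows and columns and changes nothing else. Pivoting on $Z$ is also admissible and leaves $Z\oplus(E-W^TZ^{-1}W)$. As $Z^{-1}=KH^{-1}K^T$, the second summand is the input of \texttt{Reduce}. The values of $h$ sum to at most $n$, which gives the probability bound.
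\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (correctness)]
At the root we have $M_t=M$ and the box is empty. So $M$ is congruent to the direct sum of the blocks that were output. It remains to treat the blocks $\left(\begin{smallmatrix}0&c\\c&0\end{smallmatrix}\right)$.

If $\operatorname{char}\F\ne2$, the matrix $\left(\begin{smallmatrix}1&1/2\\-1&1/2\end{smallmatrix}\right)$ has determinant one and turns such a block into $\diag(c,-c)$. In characteristic two, suppose that some block $(a)$ with $a\neq0$ was output. Add its row and column to the first row and column of the antidiagonal block. Ordinary pivoting then gives $\diag(a,-c^2/a,a)$, and we can repeat this for every antidiagonal block.

If no such $a$ exists, then $x^TMx=0$ for all $x$. In that case $M$ and all matrices congruent to it have zero diagonal, so $M$ is congruent to a diagonal matrix only if $M=0$.
\end{proof}

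\section{Running time of the algorithm}\label{sec:time}

We may take $k$ and $d$ as small as the hypotheses allow, so that $k\le n$ and $d\le2k+1$. We make the underlying graph connected by adding bridges, which keeps its treewidth at most $k$. Suppose first that $k$ is known. Lemma~\ref{dec} takes time $O(k^{1+\delta}n)$. The bags are then computed in time $O(m+\sum_t\sigma_t)$ from $S_t=(\partial X_t\cup\bigcup_cS_c)\setminus U_t$.

A call of \texttt{DenseBox} costs $O(\sigma_t+((1+c_t)|B_t|)^\theta)$, which is $O(\sigma_t^6)$. So the exceptional nodes cost $O(n)$ in total, and an ordinary node costs $O(w^\theta)$.

\medskip\noindent\textbf{Part (a).} Take $\ell=k$. An open leaf also costs $O(w^\theta)$, and the total is $O(w^\theta n/k)=O(k^{\theta-1+3\delta}n)$.

\medskip\noindent\textbf{Part (b).} We prove the bound
\begin{equation}\label{target}
O\Big(k^{1+4\delta}\,\big(d\,k^{\theta-1}\big)^{\frac{\theta-2}{2\theta-3}}\,n\Big).
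\end{equation}
If $d>k^{\theta-2}$, it follows from part (a). Otherwise put
\[
b=\big\lceil(d\,k^{\theta-1})^{1/(2\theta-3)}\big\rceil,\qquad \ell=\big\lceil k^{\theta-1}/b^{\theta-2}\big\rceil,
\]
so that $b\le k\le\ell\le k^2$.

Consider an open leaf $t$ with $h$ vertices, and let $e=\sum_{v\in X_t}(1+\deg v)$. By (F3), any submatrix of $M'$ can be applied to a vector in time $\tilde O(e)$. We count these products. The two calls of \texttt{Lanczos} use $O(h)$ of them, as do the $2q-1$ distinct blocks of $H$. The matrices $E$ and $W$ use $O(w)$. Applying $K^T$ to a vector uses $O(q)$ products, and so does applying $K$, by Horner's rule. Here it matters that $u$ has only $qb\le h$ nonzero entries.

We evaluate $W^TKH^{-1}K^TW$ from right to left on the at most $3w$ columns of $W$. The factor $H^{-1}$ is applied by (F4) to $b$ columns at a time, and $W^T$ is applied as a submatrix of $M'$. As $q\le h/b$, $h\le3\ell$ and $b\le\min\{w,\ell\}$, the leaf costs
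\[
\tilde O\big(e\,w\ell/b+h\,w\,b^{\theta-2}+w^\theta\big),
\]
including \texttt{Reduce}. The hidden factors are polylogarithmic in $k$.

Over all leaves, $\sum e=O(dn)$ and $\sum h\le n$. If $n\ge\ell$, there are $O(n/\ell)$ open leaves and ordinary nodes, so the total time is
\[
O\Big(k^{4\delta}\,n\,\Big(\frac{dk\ell}{b}+kb^{\theta-2}+\frac{k^\theta}{\ell}\Big)\Big).
\]
By the choice of $b$ and $\ell$, each of the three terms is $O(kb^{\theta-2})$. This proves~\eqref{target}. If $n<\ell$, we skip the dissection and call \texttt{Lanczos}$(RMR^T)$. By Lemmas~\ref{pre} and~\ref{lan} this diagonalizes $M$. It takes time $\tilde O(dn^2)=\tilde O(d\ell n)$, which is within~\eqref{target}.

\medskip\noindent\textbf{Unknown treewidth.} We try the values $1,2,4,\dots$ in place of $k$. A run is abandoned if it exceeds its time bound, attempts an undefined operation, or produces a tree that is not a dissection. The last condition can be tested in linear time. Lemma~\ref{inv} holds for every dissection, so the first completed run is correct. In part (b), the total probability of a failure is $O(n^3\log n/|\Sigma|)=O(1/n)$. Barring such a failure, the first value that is at least $k$ gives a completed run, and the time bounds of the runs grow geometrically. Taking $\delta$ and $\theta-\omega$ small enough in terms of $\varepsilon$ completes the proof of Theorem~\ref{main}. \qed

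\medskip
If $\F$ is a finite field of odd order that is too small for part (b), we may work in an extension of odd degree $O(\log n)$ and replace each diagonal entry by its norm. This costs a factor polylogarithmic in $n$. It is correct because forms over these fields are classified by their rank and the square class of their discriminant, and the norm of an odd-degree extension preserves square classes.

\section{The lower bound}\label{sec:low}

An algebraic computation tree performs arithmetic operations on its inputs and on real constants, and branches on signs. Dense orthogonalization was related to matrix multiplication in~\cite{BKL}. The use of border rank for decision problems goes back to Lickteig~\cite{Lic}, and a related perturbation argument appears in~\cite{Bur}.

We need two results. By Baur and Strassen~\cite{BS}, if a straight-line program of length $L$ computes $f$, then one of length $O(L)$, with no new divisors, computes its gradient. By Sch\"onhage's asymptotic sum inequality~\cite{Sch} (see also~\cite[Chapters 15 and 20]{BCS}), if the bilinear map consisting of $p$ independent products of matrices of order $h\ge2$ is a limit of bilinear maps of tensor rank at most $r$, then $ph^\omega\le r$.

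\begin{proof}[Proof of Theorem~\ref{lower}]
Put $h=\lfloor(k+1)/4\rfloor$ and $p=\lfloor n/(4h)\rfloor$. For matrices $A_i,B_i,C_i$ of order $h$, where $1\le i\le p$, let
\[
J_i=\begin{pmatrix}I&B_i\\A_i&C_i\end{pmatrix},\qquad M=\bigoplus_{i=1}^p\begin{pmatrix}0&J_i\\J_i^T&0\end{pmatrix}\oplus0 .
\]
The diagonal blocks give a fixed tree decomposition of width at most $k$. Write $x=(A_i,B_i)_i$, $y=(C_i)_i$ and $\beta(x)=(A_iB_i)_i$. Then $\rank M=2ph$ if and only if $y=\beta(x)$. Suppose that $M$ can be diagonalized in $\tau$ steps, including the $n$ steps that write the output. Then a tree of depth $O(\tau)$ decides whether $y=\beta(x)$.

Some path of this tree is followed by $(x,\beta(x))$ for all $x$ in a nonempty open set. Choose a small closed cube $\Omega$ in that set and a small closed ball $\mathcal B$ with $\beta(\Omega)$ in its interior. We do this so that all divisors and all nonzero test values on the path keep their signs on $\Omega\times\mathcal B$. Let $f(x,y)$ be the sum of the squares of the test values that are zero on the path. On $\Omega\times\mathcal B$, the function $f$ is nonnegative and vanishes exactly where $y=\beta(x)$. A straight-line program of length $L=O(\tau)$ computes $g=\nabla_yf$.

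For a vector $z$, let $y_z(x)$ be the lexicographically first minimizer of $f(x,y)-z\cdot y$ over $y\in\mathcal B$. This is a semialgebraic function of $(x,z)$. We have $f(x,y_z(x))\le|z|\operatorname{diam}\mathcal B$, so by compactness $y_z\to\beta$ uniformly as $z\to0$. For small $z$ the minimizer is thus interior, and
\begin{equation}\label{crit}
g(x,y_z(x))=z .
\end{equation}
Call $(x,z)$ \emph{regular} if $y_z$ is twice continuously differentiable near $x$ and $\partial g/\partial y$ is nonsingular at $(x,y_z(x))$. A semialgebraic function is $C^2$ outside a closed null set. Together with the theorems of Sard and Fubini, this shows that for almost every small $z$, the pair $(x,z)$ is regular for almost every $x$.

Fix a regular pair and substitute $y=y_z(x)$ into the program. To a product $v=v'v''$ associate the quadratic form $dv'\,dv''$, and to a quotient $v=v'/v''$ the form $dv\,dv''$. By the product rule and induction, for every value $v$ of the program, the form $d^2v-(\partial v/\partial y)\,d^2y_z$ lies in the span of these at most $L$ forms. Apply this to the coordinates of $g$, whose second differentials vanish by~\eqref{crit}. As $\partial g/\partial y$ is nonsingular, every coordinate of $d^2y_z$ lies in the same span. Each of the spanning forms is a product of two linear forms. Hence the mixed derivative $\partial_A\partial_By_z(x)$ is a bilinear map of tensor rank at most $2L$.

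It remains to pass to the limit. Let $\varphi$ be a coordinate of $y_z-\beta$, let $a=\sup|\varphi|$, and fix a unit vector $e$ and $\eta>0$. Consider the set of interior points of $\Omega$ near which $\varphi$ is $C^2$ and $|\partial_e^2\varphi|>\eta$. These sets form a semialgebraic family. So each line parallel to $e$ meets the set in a number of intervals that is bounded independently of the line and of $z$. Taking a second difference of $\varphi$ shows that each interval has length at most $4\sqrt{a/\eta}$. The measure of the set therefore tends to zero as $z\to0$.

Finitely many directions $e$ determine all second derivatives. So there is a sequence of regular pairs along which $\partial_A\partial_By_z(x)$ tends to the bilinear map $\beta$. It follows that $2L\ge ph^\omega=\Omega(k^{\omega-1}n)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{dec}}

We contract the graph repeatedly and then undo the contractions, refining a dissection at each level. This scheme was used for shortest paths in~\cite{HKRS,TM}. The closest work for treewidth is that of Korhonen, Lokshtanov and Saurabh~\cite{KLS}. They merge small components with identical neighborhoods, which loses a factor $2^{O(k)}$. Our contraction starts as theirs does, but uses a different merging rule that loses only a polynomial factor.

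\begin{lemma}\label{con}
Let $G$ be connected, with $n$ vertices, $m$ edges and treewidth at most $k$, and let $s\ge\max\{2,k\}$ be an integer. In time $O(n+m)$ we can partition $V(G)$ into at most $\max\{1,5n/s\}$ connected sets $V_a$, each a disjoint union $K_a\cup P_a$, such that:
\begin{itemize}
\item[(a)] every component of $G[P_a]$ has fewer than $s$ vertices;
\item[(b)] the set $Z_a=K_a\cup\partial P_a$ is contained in $\bigcup_bK_b$ and has at most $s^8$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex of degree greater than $s^2$ forms a \emph{kernel} by itself. There are at most $2n/s$ such vertices. Among the others, repeatedly grow a connected set of unused vertices by graph search. If it reaches $s$ vertices, it becomes a kernel. If it gets stuck earlier, it becomes a \emph{piece}. There are at most $3n/s$ kernels, no two pieces are adjacent, and each piece is adjacent to at most $s^3$ kernels. If there is no kernel, then $n<s$ and we take the single set $K_a=V(G)$. Otherwise every piece is adjacent to a kernel.

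Let $g(a)$ be the number of pieces adjacent to the kernel $a$, so that $\sum_ag(a)\le m\le kn$. Assign each piece to an adjacent kernel with the least value of $g$. For $b\ne a$, let $f(a,b)$ be the number of pieces assigned to $a$ and adjacent to $b$. \emph{Reject} these pieces if $f(a,b)<g(a)/s^3$.

We bound the number of rejected pieces by the counting argument of Chiba and Nishizeki~\cite{CN}. The pairs $ab$ with $f(a,b)>0$ are edges of a minor of $G$, obtained by contracting every kernel together with the pieces assigned to it. Orient this minor with out-degrees at most $k$. If $f(a,b)>0$, then $g(a)\le g(b)$, so $g(a)$ is at most the value of $g$ at the tail of the edge $ab$. Hence the number of rejected pieces is at most
\[
\sum_{(a,b):\,f(a,b)>0}\frac{g(a)}{s^3}\le\frac{2k}{s^3}\sum_ag(a)\le\frac{2n}{s}.
\]

Each rejected piece becomes a set $K_a$ with $P_a=\emptyset$. Each kernel $a$ becomes a set $K_a$, and $P_a$ is the union of the unrejected pieces assigned to it. Since $\sum_bf(a,b)\le s^3g(a)$, the set $P_a$ is adjacent to at most $s^6$ other kernels. So $|Z_a|\le s(1+s^6)\le s^8$. The numbers $f(a,\cdot)$ are computed for one $a$ at a time with a reusable array of counters, and the whole construction takes linear time.
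\end{proof}

We next need separators for small subgraphs. A set $T$ is \emph{$\phi$-linked} in a graph if
\[
|Y|\ge\phi\min\{|T\cap(L\cup Y)|,\,|T\cap(R\cup Y)|\}
\]
for every partition $(L,Y,R)$ of the vertices with $L,R\ne\emptyset$ and no edge between $L$ and $R$. If the treewidth is at most $k$ and $\phi\le1$, the third fact of Section~\ref{sec:td} gives $|T|\le3(k+1)/\phi$.

We use the following result of Long and Saranurak~\cite[Lemma~2.3]{LS}. Given a connected graph $H$ with $h$ vertices and $m$ edges, a vertex set $T$ and a parameter $\phi$, a deterministic algorithm finds in time $m\,h^{o(1)}$ a set $X$ with $|X|\le\phi|T|h^{o(1)}$ such that, for every component $C$ of $H-X$, the set $T\cap C$ is $\phi$-linked in $H[C]$. It has the following routine consequence.

\begin{lemma}\label{sha}
Fix $\eta>0$. There is a constant $c_\eta\ge1$ such that, for a graph with $h$ vertices, $m$ edges and treewidth at most $k$, we can find in time $O(h^\eta(h+m))$ a dissection with $O(h)$ nodes and the following properties. Every node has at most two children and at most one vertex, and every path from the root carries at most $c_\eta kh^\eta$ vertices.
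\end{lemma}

\begin{proof}
Suppose first that the graph $H$ is connected. Call $T$ \emph{balanced} if every component of $H-T$ has at most $h/2$ vertices. Start with $T=V(H)$, and choose $\phi=\Theta(h^{-\eta})$, at most $1$, so that the above algorithm gives $|X|\le|T|/2$. Let $C$ be the component of $H-X$ with more than $h/2$ vertices, or the empty set if there is none. Then $X\cup(T\cap C)$ is balanced and has at most $|T|/2+3(k+1)/\phi$ vertices. After $\lceil\log_2h\rceil$ such replacements, $|T|=O(kh^\eta)$.

Place the vertices of $T$ on a path starting at the root. Recurse on the components of $H-T$, and attach their trees to the end of the path through a binary tree of empty nodes. The components of a disconnected graph are joined in the same way. The bounds on the separators decrease geometrically along each path from the root, and the recursion has depth $O(\log h)$.
\end{proof}

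\begin{lemma}\label{ref}
Let $t$ be a leaf in a dissection of a graph of treewidth at most $k$. Let $h\ge\max\{1,|B_t|\}$ and $w=c_\eta kh^\eta$, and let $\nu:X_t\to[0,1]$ be weights. In time $O(h^\eta(1+\sum_{v\in X_t}(1+\deg v)))$ we can replace $t$ by a subtree with at most $2\nu(X_t)+2|S_t|+1$ closed nodes and equally many open leaves, such that:
\begin{itemize}
\item[(a)] each new closed node has at most three children and a bag of size at most $|S_t|+5w$;
\item[(b)] each new open leaf has weight less than $3$, has no vertex of weight $1$, and has a boundary of size at most $5w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the graph on $B_t$ formed by the edges with an end in $X_t$. Give the vertices of $S_t$ weight $1$, and apply Lemma~\ref{sha} to $H$. We merge the nodes of the resulting tree into groups, from the leaves upwards. Each node starts a group, which absorbs the unfinished groups of its children. A group is \emph{finished} if its weight is at least $1$, if two finished groups lie directly below it, or if it contains the root.

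An unfinished group has weight less than $1$ and at most one finished group directly below it. So the finished groups form a dissection of $H$ in which each node has weight less than $3$ and at most two children. Each of its leaves other than the root has weight at least $1$, and it has fewer nodes with two children than leaves. Hence it has at most $2\nu(B_t)+1$ nodes.

Let $Y_j$ be the vertex set of group $j$ and $R_j$ its boundary in $H$. Then $|R_j|\le w$, because $R_j$ lies on a single path from the root in the tree of Lemma~\ref{sha}. Let $Q_j$ consist of the vertices of $Y_j$ that have weight $1$ or have a neighbor in a lower group. The latter lie in the boundaries of the children of $j$, so $|Q_j|\le2w+2$.

Turn $j$ into a closed node with set $Q_j\setminus S_t$. Give it one more child, an open leaf with set $Y_j\setminus Q_j$. The boundary of this leaf lies in $Q_j\cup R_j$, so the result is a dissection. The bag of the closed node lies in $Q_j\cup R_j\cup S_t$.
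\end{proof}

\begin{proof}[Proof of Lemma~\ref{dec}]
Let $C$ be a large integer constant, and put
\[
\eta=\delta/800,\quad s_0=Ck^2,\quad s_{i+1}=s_i^2,\quad r_i=s_i^{200},\quad w_i=c_\eta k(2r_i^2)^\eta .
\]
Then $w_i=O(ks_i^{\delta/2})$ with a constant independent of $C$. So $w_0=O(k^{1+\delta})$, and $5w_i\le s_i$ for all $i$ if $C$ is large. Let $L$ be the least index with $r_L\ge n$.

Let $G_0$ be the given graph. For $i<L$, obtain the simple graph $G_{i+1}$ from $G_i$ by contracting the sets of Lemma~\ref{con}, with $s=s_i$. These graphs are connected and have treewidth at most $k$. The \emph{mass} $\mu(v)$ of a vertex of $G_i$ is the number of vertices of $G_0$ contracted into it.

For $i=L,L-1,\dots,0$ we build a dissection of $G_i$ with a closed root such that
\begin{itemize}
\item[(I)] every open leaf has mass at most $r_i$ and a boundary of size at most $5w_i$;
\item[(II)] the sum $\Phi_i$ of $\sigma_t^6$ over the closed nodes is at most $64\max\{1,n/\sqrt{r_i}\}$.
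\end{itemize}
For $i=L$, take an empty root with one open child that holds all vertices.

Now let $i<L$, and write $s=s_i$ and $r=r_i$. Primes will refer to the dissection of $G_{i+1}$, and $t(a)$ is its node that holds the vertex $a$. Since $r<n$, we have $\Phi_{i+1}\le64n/r$. This number also bounds the number of open leaves and the number of vertices at closed nodes.

\medskip\noindent\emph{Step 1: undoing the contraction.} Keep the same tree and place $P_a$ at $t(a)$. Place each $v\in K_a$ at the highest of the nodes $t(b)$ with $v\in Z_b$. Every such $b$ is equal or adjacent to $a$, so $t(b)$ is an ancestor or a descendant of $t(a)$. The highest of these nodes is therefore an ancestor of all of them. Consequently,
\begin{equation}\label{up}
\text{every vertex of $V_a\cup Z_a$ is placed at an ancestor of $t(a)$.}
\end{equation}
In particular, we have a dissection of $G_i$. We claim that
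\begin{equation}\label{bd}
S_t\subseteq\bigcup_{b\in S'_t}Z_b\qquad\text{for every node $t$.}
\end{equation}

Let $v\in S_t\cap V_a$, and let $u\in U_t\cap V_c$ be a neighbor of $v$. By~\eqref{up}, $c\in U'_t$. Suppose that $a\in U'_t$. Then $v$ was placed at a node $t(b)$ above $t$, where $v\in Z_b$ and $b$ is adjacent to $a$. So $b\in S'_t$. Suppose instead that $a\notin U'_t$, so that $a\in S'_t$. If $v$ were in $P_a$, then $u$ would be in $Z_a$, and~\eqref{up} would give $u\notin U_t$. Hence $v\in K_a\subseteq Z_a$. This proves~\eqref{bd}.

\medskip\noindent\emph{Step 2: moving the sets $P_a$ out of closed nodes.} Let $t$ be closed and $a\in X'_t$. Group the components of $G_i[P_a]$ into \emph{chunks} of at most $2r$ vertices, all but at most one of which have at least $r$ vertices. Remove $P_a$ from $X_t$. Attach to $t$ a path of empty closed nodes, one for each chunk, and give each of them its chunk as an open leaf. By~\eqref{up} this is still a dissection. The new nodes have boundaries inside $Z_a$, and no old set $U_t$ changes. There are at most $n/r+\Phi_{i+1}=O(n/r)$ chunks in total.

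An old closed node now has $X_t\subseteq\bigcup_{b\in X'_t}Z_b$. By~\eqref{bd}, it has $|B_t|\le s^8|B'_t|$, and also $c_t\le c'_t+|X'_t|$. Thus the sum of $\sigma_t^6$ over all closed nodes is $O(s^{48}n/r)$. There are $O(n/r)$ open leaves. By (I) and~\eqref{bd}, each has at most $r^2$ vertices and a boundary of size at most $s^{10}$.

\medskip\noindent\emph{Step 3: refining.} Apply Lemma~\ref{ref} to every open leaf, with $h=2r^2$ and $\nu(v)=\min\{1,3\mu(v)/r\}$. Part (b) of that lemma gives (I). The total weight is at most $3n/r$. So $O(s^{10}n/r)$ closed nodes are created, each with $\sigma_t=O(s^{10})$. Therefore $\Phi_i=O(s^{70}n/r)=O(n/s^{130})$, with an absolute constant. This gives (II) when $C$ is large.

\medskip
Once level $0$ is complete, declare all closed nodes exceptional. Then (II) gives part (c). Apply Lemma~\ref{ref} once more to every open leaf, with $h=2r_0^2$ and $\nu=1/\ell$, and declare the new closed nodes ordinary. The size bounds in (a) and (b) hold with $w=10w_0$. If $L=0$, the number of ordinary nodes is at most $2n/\ell+1$. Otherwise it is at most $2n/\ell+3s_0\Phi_0=O(n/\ell)$, since $\ell\le k^2$. The number of open leaves is the same.

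Finally, we bound the time. The trees at all levels have total size $O(n)$ by (II). Apart from traversing them, level $i$ takes time $O(s_i^{\delta/2}(|V(G_i)|+|E(G_i)|))$. For $i=0$ this is $O(k^\delta(n+m))$. For $i\ge1$ we have $|V(G_i)|\le5n/\sqrt{s_i}$ and $k\le s_i^{1/4}$, so the time is $O(n\,s_i^{-1/8})$. These terms sum to $O(n)$.
\end{proof}

\end{document}
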